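\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Triples of Involutions and $T_2$-Systems]{Triples of Involutions and the Number of $T_2$-Systems of the Alternating Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use triples of involutions to prove that $A_n$ has at least
\begin{equation*}
\frac{n^2}{9216\sqrt{3}}\exp\left(\frac{2\pi}{\sqrt{6}}n^{1/2}\right)(1+o(1))
\end{equation*}
$T_2$-systems. This exceeds the previous bound by the factor $n^3/1152$. Corresponding bounds follow for $S_n$ and for the product replacement graphs of both groups.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, let $\mathcal{N}_k(G)$ be the set of $k$-tuples which generate $G$. Such a tuple is the same thing as an epimorphism from the free group $F_k$ onto $G$, so $\operatorname{Aut}(F_k)\times\operatorname{Aut}(G)$ acts on $\mathcal{N}_k(G)$. Following B. H. Neumann and H. Neumann \cite{NN}, the orbits are called \textit{$T_k$-systems}. We write $\tau_k(G)$ for their number.

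These orbits are relevant to the \textit{product replacement algorithm} \cite{Ce,Pa}. The algorithm performs a random walk on the graph $\Gamma_k(G)$ with vertex set $\mathcal{N}_k(G)$, in which a step multiplies one entry of a tuple, on either side, by another entry or its inverse. Every step is induced by an automorphism of $F_k$. Hence the number $\varkappa_k(G)$ of connected components of $\Gamma_k(G)$ satisfies
\begin{equation}
\label{eq:pra}
\varkappa_k(G)\geq\tau_k(G).
\end{equation}

We are concerned with $k=2$ and $G=A_n$. Let $P(n)$ be the number of partitions of $n$. Evans \cite{Ev} showed that $A_{2m+4}$ and $A_{2m+5}$ have at least $P(m)$ $T_2$-systems. Garion and Shalev \cite{GS} proved that $\tau_2(G)$ tends to infinity with $|G|$ for finite simple groups $G$. The best bound for $A_n$ that we are aware of is
\begin{equation}
\label{eq:old}
\tau_2(A_n)\geq\tfrac12P(n)(1+o(1)).
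\end{equation}
It was obtained by Zmiaikou \cite{Zm}, who also treated $S_n$, and by Virchow \cite{Vi}, who used character estimates. Both proofs rest on Higman's observation (see \cite{Ne}) that the cycle type of the commutator $[a,b]$ is constant on $T_2$-systems. Even permutations have only $\frac12P(n)(1+o(1))$ cycle types, so this invariant cannot give more than (\ref{eq:old}). With a finer invariant we prove the following.

\begin{thm}
\label{thm:main}
As $n\to\infty$ we have
\begin{equation*}
\tau_2(A_n)\geq\frac{n^3P(n)}{2304}\left(1+\mathcal{O}\Bigl(\frac{\log n}{\sqrt n}\Bigr)\right)
=\frac{n^2}{9216\sqrt{3}}\exp\left(\frac{2\pi}{\sqrt{6}}n^{1/2}\right)(1+o(1))
\end{equation*}
and
\begin{equation*}
\tau_2(S_n)\geq\frac{n^3P(n)}{768}\left(1+\mathcal{O}\Bigl(\frac{\log n}{\sqrt n}\Bigr)\right).
\end{equation*}
\end{thm}

\noindent
By (\ref{eq:pra}) this gives

\begin{cor}
The bounds of Theorem \ref{thm:main} also hold for $\varkappa_2(A_n)$ and $\varkappa_2(S_n)$, respectively.
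\end{cor}

\noindent
The same method shows that Higman's invariant is very far from separating the $T_2$-systems of $A_n$.

\begin{thm}
\label{thm:higman}
For every sufficiently large $n$ there is a conjugacy class $C$ of $S_n$ such that at least $2^{\sqrt{n/2}}$ different $T_2$-systems of $A_n$ consist of pairs with commutator in $C$.
\end{thm}

We consider generating pairs of the form $(xy,yz)$ with involutions $x,y,z$, and record the cycle types of $x,y,z$ and $xyz$. This invariant comes from the theory of square-tiled surfaces, where such pairs describe surfaces with an affine involution. The numbers of fixed points of $x,y,z$ form the unordered triple in the invariant of Hubert and Leli\`evre \cite{HL} and Kani \cite{Ka} (see also \cite{JM,MMY}). The cycle type of $xyz$ is the remaining ramification datum of the quotient surface over the sphere. Our contribution is to determine exactly which values of the invariant occur for $A_n$ and $S_n$, for almost all cycle types of $xyz$ (Theorem \ref{thm:range}), and to count them.

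It will follow that the constants in Theorem \ref{thm:main} are optimal for this invariant. We do not know whether $\tau_2(A_n)\sim n^3P(n)/2304$, and we prove no upper bound for $\tau_2(A_n)$. Already for surfaces of genus three, the completeness of invariants of this kind is only conjectured, by Delecroix and Leli\`evre (see \cite[Conjecture 6.8]{MMY} and \cite{JM}). An upper bound would also have to account for very small $T_2$-systems, such as those found by Hanany \cite{Ha}.

\section{Proof of Theorem \ref{thm:main}}

We first define the invariant and describe its range. Then we count its values.

Throughout, $n\geq7$ and $G\in\{A_n,S_n\}$. Permutations act on the right, and fixed points count as cycles. An \textit{involution} is a permutation whose square is the identity. For a permutation $\pi$ of a finite set $\Omega$ put
\begin{equation*}
\nu(\pi):=|\Omega|-(\text{number of cycles of }\pi).
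\end{equation*}
Thus an involution $x$ is a product of $\nu(x)$ disjoint transpositions. For a partition $\lambda$ we denote the number of parts by $\ell(\lambda)$ and the largest part by $\lambda_1$.

\begin{defn}
A pair $(a,b)\in\mathcal{N}_2(G)$ is \emph{reversible} if $a=xy$ and $b=yz$ for some involutions $x,y,z\in S_n$. Its \emph{signature} is $(\lambda,K)$, where $\lambda\vdash n$ is the cycle type of $xyz$ and $K$ is the multiset $\{\nu(x),\nu(y),\nu(z)\}$.
\end{defn}

Conjugation by $y$ inverts both $a$ and $b$, and $G$ has trivial centralizer in $S_n$. So $y$, and with it $x$ and $z$, is determined by $(a,b)$, and the signature is well defined. It determines Higman's invariant, because
\begin{equation}
\label{eq:square}
(xyz)^2=ab^{-1}a^{-1}b
\end{equation}
is conjugate to $[a,b]^{-1}$.

\begin{lem}
\label{lem:inv}
If a $T_2$-system of $G$ contains a reversible pair, then all its pairs are reversible and have the same signature.
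\end{lem}

\begin{proof}
Every automorphism of $G$ is conjugation by an element of $S_n$ (see \cite[Section 8.2]{DM}), so it preserves reversibility and the signature. By Nielsen \cite{Ni}, the group $\operatorname{Aut}(F_2)$ is generated by the three moves in the first column below. Let $(x,y,z)$ be the triple of $(a,b)$ and put $w:=xyz$. Direct multiplication gives
\begin{equation*}
\begin{array}{c|c|c}
\text{new pair}&\text{its triple}&\text{product of the triple}\\\hline
(b,\,a)&(yzy,\ y,\ yxy)&yw^{-1}y\\
(a^{-1},\,b)&(yxy,\ y,\ z)&zw^{-1}z\\
(ab,\,b)&(x,\ z,\ zyz)&w
\end{array}
\end{equation*}
Hence each move preserves reversibility and the signature. So do the inverse moves, since $\mathcal{N}_2(G)$ is finite.
\end{proof}

\begin{defn}
Let $\lambda\vdash n$ have $\ell$ parts and let $K=\{k_1,k_2,k_3\}$ be a multiset of integers. We call $(\lambda,K)$ \emph{$G$-admissible} if
\begin{itemize}
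\item[(A1)] $\ell-1\leq k_i\leq n/2$ for $i=1,2,3$;
\item[(A2)] $k_1+k_2+k_3=n+\ell-2+2g$ for some integer $g\geq0$;
\item[(A3)] the $k_i$ all have the same parity if $G=A_n$, and do not if $G=S_n$.
\end{itemize}
We call $\lambda$ \emph{generic} if it has a part $p$ such that
\begin{itemize}
\item[(G1)] $p$ is a prime and divides none of the other $\ell-1$ parts;
\item[(G2)] $p\leq n/8$ and $\ell\leq n/8$;
\item[(G3)] the parts not exceeding $p-10$ have sum at least $\lambda_1$.
\end{itemize}
\end{defn}

\noindent
Our central result is

\begin{thm}
\label{thm:range}
The signature of every reversible pair in $\mathcal{N}_2(G)$ is $G$-admissible. Conversely, if $\lambda$ is generic, then every $G$-admissible $(\lambda,K)$ is the signature of a reversible pair in $\mathcal{N}_2(G)$.
\end{thm}

\noindent
The restriction on $\lambda$ costs very little.

\begin{lem}
\label{lem:generic}
All but $\mathcal{O}(P(n)/n)$ partitions of $n$ are generic and have at most $2\sqrt n\log n$ parts.
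\end{lem}

\noindent
Lemma \ref{lem:generic} is proved in Section 4 and Theorem \ref{thm:range} in Section 5. We now count admissible data. Put $c_G:=1/2304$ for $G=A_n$ and $c_G:=1/768$ for $G=S_n$.

\begin{lem}
\label{lem:count}
Let $\lambda\vdash n$ have $\ell$ parts. The number of multisets $K$ for which $(\lambda,K)$ is $G$-admissible equals
\begin{equation*}
c_G\max(n-2\ell,0)^3+\mathcal{O}(n^2),
\end{equation*}
with an absolute implied constant.
\end{lem}

\begin{proof}
If $\ell>n/2$, then (A1) leaves $\mathcal{O}(1)$ possibilities. Let $\ell\leq n/2$. We first count ordered triples $(k_1,k_2,k_3)$. By (A2) they lie in the four residue classes modulo $2$ with coordinate sum congruent to $n+\ell$. Condition (A3) selects one of these classes for $A_n$ and the other three for $S_n$.

Fix a class. Let $h_i$ be the largest integer not exceeding $n/2$ with the parity prescribed for $k_i$, and write $k_i=h_i-2u_i$. The conditions $k_i\leq n/2$ and (A2) become
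\begin{equation*}
u_1,u_2,u_3\geq0,\qquad u_1+u_2+u_3\leq\tfrac14(n-2\ell)+\mathcal{O}(1).
\end{equation*}
There are $(n-2\ell)^3/384+\mathcal{O}(n^2)$ solutions. Each has $k_i\geq\ell-2$, with equality only if the other two entries equal $n/2$. So the lower bound in (A1) discards at most three of them. Finally, only $\mathcal{O}(n^2)$ triples have a repeated entry, and we pass to multisets by dividing by $6$.
\end{proof}

\noindent
We also need the formula of Hardy and Ramanujan \cite{HR}.

\begin{lem}
\label{lem:HR}
$\displaystyle P(n)=\frac{1}{4n\sqrt3}\exp\left(\frac{2\pi}{\sqrt6}n^{1/2}\right)(1+o(1))$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s(G)$ be the number of different signatures of reversible pairs in $\mathcal{N}_2(G)$. Lemma \ref{lem:inv} gives $\tau_2(G)\geq s(G)$. By Theorem \ref{thm:range} and Lemmas \ref{lem:generic} and \ref{lem:count},
\begin{equation*}
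s(G)\geq\Bigl(c_G(n-4\sqrt n\log n)^3-\mathcal{O}(n^2)\Bigr)\bigl(1-\mathcal{O}(1/n)\bigr)P(n).
\end{equation*}
The first half of Theorem \ref{thm:range} and Lemma \ref{lem:count} also give $s(G)\leq(c_Gn^3+\mathcal{O}(n^2))P(n)$. Therefore
\begin{equation*}
s(G)=c_G\,n^3P(n)\left(1+\mathcal{O}\Bigl(\frac{\log n}{\sqrt n}\Bigr)\right).
\end{equation*}
With Lemma \ref{lem:HR} this proves the theorem. It also shows that the signature cannot yield larger constants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higman}]
Choose a prime $p$ with $\sqrt{2n}<p<3\sqrt n$ and put
\begin{equation*}
r:=\bigl\lfloor\sqrt{(n-p)/2}\bigr\rfloor=\sqrt{n/2}+\mathcal{O}(1).
\end{equation*}
For each odd $j<2r$ take either one part $2j$ or two parts $j$. These parts add up to $2r^2$. Add one part $p$ and $n-p-2r^2=\mathcal{O}(\sqrt n)$ parts $1$. This produces $2^r$ different partitions of $n$, each with $\mathcal{O}(\sqrt n)$ parts of size $\mathcal{O}(\sqrt n)$.

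They are generic for large $n$. Indeed, (G1) holds because $p>2r$, and (G2) is clear. The parts arising from $j\leq\frac12\sqrt n$ do not exceed $p-10$ and have sum $\gg n$, which gives (G3). By Theorem \ref{thm:range} and Lemmas \ref{lem:inv} and \ref{lem:count}, these partitions occur in the signatures of $\gg n^32^r$ different $T_2$-systems of $A_n$. The square of a $2j$-cycle consists of two $j$-cycles, so by (\ref{eq:square}) the commutators in all these systems have the same cycle type.
\end{proof}

\section{Products of Permutations}

This section collects the tools for Theorem \ref{thm:range}. The first is the Riemann--Hurwitz inequality, in the form given by Ree \cite{Re}.

\begin{lem}
\label{lem:ree}
Let $\pi_1,\ldots,\pi_r\in S_n$ generate a transitive group and satisfy $\pi_1\cdots\pi_r=1$. Then $\nu(\pi_1)+\ldots+\nu(\pi_r)$ is even and at least $2n-2$.
\end{lem}

\noindent
The second is due to Edmonds, Kulkarni and Stong \cite[Proposition 5.2]{EKS}.

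\begin{lem}
\label{lem:eks}
Let $\mu,\mu'\vdash m$ be such that $m+1-\ell(\mu)-\ell(\mu')$ is even and non-negative. Then there are permutations in $S_m$ of cycle types $\mu$ and $\mu'$ whose product is an $m$-cycle.
\end{lem}

\noindent
It is convenient to use the language of maps on surfaces.

\begin{defn}
A \emph{map} on a finite set $\Omega$ is a pair $(x,\rho)$ of permutations of $\Omega$ in which $x$ is an involution. Its \emph{vertices} are the cycles of $\rho$ and its \emph{faces} are the cycles of $x\rho$, both regarded as subsets of $\Omega$. Its \emph{number of edges} is $\nu(x)$.
\end{defn}

\begin{cor}
\label{cor:maps}
Let $\mu\vdash m$ and let $k$ be an integer with
\begin{equation*}
\ell(\mu)-1\leq k\leq m/2,\qquad k\equiv\ell(\mu)-1\pmod 2.
\end{equation*}
Then there is a map on $m$ points with $k$ edges, one vertex, and face sizes $\mu$. There is also a map on $m$ points with $k$ edges, one face, and vertex sizes $\mu$.
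\end{cor}

\begin{proof}
Lemma \ref{lem:eks} provides an involution $x$ with $\nu(x)=k$ and a permutation $\pi$ of type $\mu$ such that $x\pi$ is an $m$-cycle. Take $(x,x\pi)$ and $(x,\pi)$, respectively.
\end{proof}

Let $(x,\rho)$ and $(x',\rho')$ be maps on disjoint sets $\Omega$ and $\Omega'$. \textit{Gluing} $u\in\Omega$ to $u'\in\Omega'$ means forming the map $\bigl(xx',\ \rho\rho'(u\;u')\bigr)$ on $\Omega\cup\Omega'$.

\begin{lem}
\label{lem:glue}
Gluing unites the vertex of $u$ with the vertex of $u'$, and the face of $u$ with the face of $u'$. All other vertices and faces are unchanged, and the numbers of edges add up.
\end{lem}

\begin{proof}
We have $xx'\cdot\rho\rho'(u\;u')=(x\rho)(x'\rho')(u\;u')$. Multiplying a permutation by a transposition of points from two different cycles joins these cycles and leaves the others alone.
\end{proof}

\noindent
Finally, we need a criterion for generation.

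\begin{lem}
\label{lem:gen}
Let $x,y,z\in S_n$ generate a transitive group $H$. Suppose that $xyz$ has a cycle $\Delta$ of prime length $p\leq n-3$, and that $p$ divides the length of no other cycle of $xyz$. If each of $x$ and $y$ sends some point of $\Delta$ into $\Delta$, then $H\supseteq A_n$.
\end{lem}

\begin{proof}
Some power $\gamma$ of $xyz$ is a $p$-cycle with support $\Delta$. Consider a block system of $H$ with blocks of size at least $2$. If $\gamma$ moved a block, it would move $p$ blocks and hence at least $2p$ points. So $\gamma$ fixes every block, and $\Delta$ lies in a single block $B$. Each of $x$, $y$ and $xyz$ sends a point of $B$ into $B$, so $H$ stabilizes $B$. By transitivity $B$ is the whole set, and thus $H$ is primitive. By Jordan's theorem \cite[Theorem 3.3E]{DM}, a primitive group of degree $n$ containing a cycle of prime length at most $n-3$ contains $A_n$.
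\end{proof}

\section{Partition Estimates}

We use the standard model with independent multiplicities (see Fristedt \cite{Fr}). For the use of a prime part in generation problems for almost all conjugacy classes, compare \cite{BB}.

\begin{proof}[Proof of Lemma \ref{lem:generic}]
Let $n$ be large, and put $c:=\pi/\sqrt6$ and $q:=\exp(-c/\sqrt n)$. Let $X_1,\ldots,X_n$ be independent random variables with $\Pr(X_j=m)=(1-q^j)q^{jm}$ for $m\geq0$. Consider the random partition with $X_j$ parts equal to $j$. It equals any given $\lambda\vdash n$ with probability $q^n\prod_{j\leq n}(1-q^j)$. Since
\begin{equation*}
-\sum_{j\leq n}\log(1-q^j)\leq\sum_{m\geq1}\frac{1}{m(q^{-m}-1)}\leq\frac{\sqrt n}{c}\sum_{m\geq1}\frac1{m^2}=c\sqrt n,
\end{equation*}
this probability is at least $\exp(-2c\sqrt n)$. By Lemma \ref{lem:HR}, every event $E$ therefore satisfies
\begin{equation}
\label{eq:transfer}
\#\{\lambda\vdash n:~\lambda\in E\}\ll nP(n)\Pr(E).
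\end{equation}
We show that each of the following three statements fails for only $\mathcal{O}(P(n)/n)$ partitions of $n$.\par\smallskip

i) \textit{Both $\lambda_1$ and $\ell(\lambda)$ are at most $M:=2\sqrt n\log n$.}\\
We have $\Pr(X_j\geq1)=q^j$. So a part larger than $M$ occurs with probability at most $q^M/(1-q)\ll n^{1/2-2c}$. As $2c>5/2$, the claim for $\lambda_1$ follows from (\ref{eq:transfer}). Passing to conjugate partitions gives the claim for $\ell(\lambda)$.\par\smallskip

ii) \textit{Some prime $p$ with $\sqrt n<p\leq2\sqrt n$ is a part of $\lambda$ and divides no other part.}\\
For such a prime let $E_p$ be the event that $X_p=1$ and $X_{jp}=0$ for $2\leq j\leq n/p$. Then
\begin{equation*}
\Pr(E_p)=q^p\prod_{1\leq j\leq n/p}(1-q^{jp})\geq e^{-2c}\prod_{j\geq1}(1-e^{-cj})=:\eta>0.
\end{equation*}
No positive integer up to $n$ is divisible by two of these primes, so the events $E_p$ are independent. There are $\gg\sqrt n/\log n$ such primes. Hence the probability that no $E_p$ occurs is at most $\exp(-\eta'\sqrt n/\log n)$ for a constant $\eta'>0$, and (\ref{eq:transfer}) applies.\par\smallskip

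iii) \textit{The parts of $\lambda$ not exceeding $\frac12\sqrt n$ have sum at least $n/40$.}\\
The integers $j$ with $\frac14\sqrt n<j\leq\frac12\sqrt n$ occur as parts independently, each with probability $q^j\geq e^{-c/2}>\frac12$. By Hoeffding's inequality, at least $\frac1{10}\sqrt n$ of them occur, except with probability at most $\exp(-\eta''\sqrt n)$ for a constant $\eta''>0$. Again (\ref{eq:transfer}) applies.\par\smallskip

For large $n$, statements i)--iii) together imply (G1)--(G3).
\end{proof}

\section{Completion of the Proof}

It remains to prove Theorem \ref{thm:range}. We shall use twice the following remark: if a permutation group contains $A_n$, then so does each of its subgroups of index at most $2$. Indeed, such a subgroup contains all squares and hence all $3$-cycles.

\begin{proof}[Proof of Theorem \ref{thm:range}, necessity]
Let $(xy,yz)\in\mathcal{N}_2(G)$ with involutions $x,y,z$, and let $w:=xyz$ have $\ell$ cycles. Condition (A3) says that $xy$ and $yz$ are both even exactly when $G=A_n$. Condition (A2) is Lemma \ref{lem:ree} for $x,y,z,w^{-1}$. The upper bounds in (A1) are trivial.

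For the lower bounds, note that $xw=yz$, whence
\begin{equation*}
x\cdot w\cdot yxy\cdot ywy=1.
\end{equation*}
The group generated by these four factors is normalized by $y$, and together with $y$ it generates $\langle x,y,z\rangle$. So it has index at most $2$ in $\langle x,y,z\rangle$, contains $A_n$, and is transitive. Lemma \ref{lem:ree} yields $2\nu(x)+2(n-\ell)\geq2n-2$, that is, $\nu(x)\geq\ell-1$. The same argument applies to the triples $(y,z,x)$ and $(z,x,y)$, whose products are conjugate to $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}, sufficiency]
Let $\lambda$ be generic with $\ell$ parts and distinguished part $p$. By (G2) and (G3) we have $p\geq11$, $n\geq88$ and $p\leq n-3$. Let $(\lambda,\{k_1,k_2,k_3\})$ be $G$-admissible with $k_1\leq k_2\leq k_3$. The numbers $f_i:=n-2k_i$ have the parity of $n$, and (A1) and (A2) give
\begin{equation}
\label{eq:f}
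f_1\geq f_2\geq f_3\geq0,\qquad f_1+f_2+f_3\leq n+4-2\ell.
\end{equation}

We shall construct involutions $x,y,z\in S_n$ with $f_1,f_2,f_3$ fixed points, respectively, such that $xyz$ has type $\lambda$ and $\langle x,y,z\rangle\supseteq A_n$. This suffices. The subgroup $\langle xy,yz\rangle$ is normalized by $y$ and so has index at most $2$ in $\langle x,y,z\rangle$. It therefore contains $A_n$, and by (A3) it equals $G$. In both cases below we first build a map $(x,\rho)$ with $k_1$ edges and face sizes $\lambda$, and then factor $\rho=yz$.\par\medskip

Case 1: $f_2>0$. Put
\begin{equation*}
\alpha:=\max(f_3-1,0),\qquad\beta:=\tfrac12(f_2+f_3)-1-\alpha.
\end{equation*}
Then $\beta=\frac12(f_2-f_3)$ if $f_3>0$, and $\beta=\frac12f_2-1$ if $f_3=0$. So $\alpha$ and $\beta$ are non-negative integers.\par\smallskip

i) \textit{Shrinking the partition.} Let $m:=n-1-2\alpha-3\beta$. From $\alpha\geq f_3-1$ and (\ref{eq:f}) we get
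\begin{equation*}
1+2\alpha+3\beta\leq\tfrac32f_2+\tfrac12f_3-1\leq\tfrac34(f_1+f_2+f_3)-1\leq\tfrac34n+2-\tfrac32\ell.
\end{equation*}
Hence $m\geq\frac14n-2+\frac32\ell\geq3\ell$, where we used $\ell\leq n/8$ and $n\geq88$.

Lower the part $p$ of $\lambda$ by $1$. Then perform $\alpha$ steps which lower a part by $2$, and $\beta$ steps which lower a part by $3$. Before each of these steps the $\ell$ parts have sum greater than $3\ell$, so we can always choose a part of size at least $4$. We end with a partition $\mu\vdash m$ which still has $\ell$ parts.\par\smallskip

ii) \textit{The map.} By (A2), the number $k:=k_1-\alpha-\beta$ satisfies
\begin{equation*}
k=k_1+k_2+k_3-n+1=\ell-1+2g.
\end{equation*}
Moreover $m-2k=f_1-1-\beta\geq f_1-\frac12(f_2+f_3)\geq0$. So Corollary \ref{cor:maps} provides a map on a set $\Omega_0$ of $m$ points with $k$ edges, one vertex, and face sizes $\mu$.

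For $j=1,2,3$ define a map $D_j$ on $\{1,\ldots,j\}$ by
\begin{equation*}
D_1:=(\mathrm{id},\,\mathrm{id}),\qquad D_2:=\bigl((1\;2),\,\mathrm{id}\bigr),\qquad D_3:=\bigl((1\;2),\,(2\;3)\bigr).
\end{equation*}
Each $D_j$ has a single face, and $\{1\}$ is one of its vertices. We now undo i). Whenever a part was lowered by $j$, we take a new copy of $D_j$ and glue its point $1$ to a point of $\Omega_0$ in the corresponding face.

By Lemma \ref{lem:glue} the result is a map $(x,\rho)$ on $n$ points with face sizes $\lambda$ and $k+\alpha+\beta=k_1$ edges. It has a vertex $V\supseteq\Omega_0$, as well as $\alpha$ further vertices of size $1$ and $\beta$ further vertices of size $2$. Each further vertex contains a point which $x$ sends into $V$, so $\langle x,\rho\rangle$ is transitive. The point $u$ coming from $D_1$ is fixed by $x$. It lies in $V$ and in the face $\Delta$ of size $p$.\par\smallskip

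iii) \textit{Factoring $\rho$.} Let $L:=|V|=n-\alpha-2\beta$. Identify $V$ with $\mathbb{Z}/L\mathbb{Z}$ so that $u=0$ and $\rho$ acts by $j\mapsto j+1$. On $V$ define
\begin{equation*}
y\colon j\mapsto-j,\qquad z\colon j\mapsto1-j.
\end{equation*}
Outside $V$ let $y$ be the identity and let $z$ agree with $\rho$. Then $y$ and $z$ are involutions with $yz=\rho$.

If $f_3>0$, then $L\equiv n-f_3+1$ is odd. In this case $y$ has $1+\alpha+2\beta=f_2$ fixed points and $z$ has $1+\alpha=f_3$. If $f_3=0$, then $\alpha=0$ and $L$ is even. In this case $y$ has $2+2\beta=f_2$ fixed points and $z$ has none. Finally, $x$ and $y$ both fix $u\in\Delta$, so Lemma \ref{lem:gen} gives $\langle x,y,z\rangle\supseteq A_n$.\par\medskip

Case 2: $f_2=f_3=0$. Now $n$ is even and $k_2=k_3=n/2$. Conditions (A1) and (A2) show that
\begin{equation}
\label{eq:k1}
k_1\equiv\ell\pmod2,\qquad\ell\leq k_1\leq n/2.
\end{equation}

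i) \textit{Splitting the partition.} Call a part \textit{small} if it does not exceed $p-10$. Go through the parts other than $p$, taking the small ones last. Put a part into a first group if the sum of this group stays at most $n/2-5$, and into a second group otherwise. Let $s_i$ be the sum and $\ell_i$ the number of the parts in group $i$.

The second group contains a small part. To see this, note that it is non-empty because $n-p>n/2-5$. Suppose it contains no small part. When it received its first part, the first group already had sum greater than $n/2-5-\lambda_1$, and all small parts were added to the first group afterwards. By (G3) this forces $s_1>n/2-5$, a contradiction.

It follows that $s_1>n/2-5-(p-10)$. Since $s_1+s_2=n-p$, we obtain
\begin{equation*}
\tfrac38n\leq n/2-p+5\leq s_i\leq n/2-5\qquad(i=1,2).
\end{equation*}
Choose $\varepsilon_i\in\{1,2,3,4\}$ such that $n_i:=s_i+\varepsilon_i\equiv2\ell_i\pmod4$. Let $\mu_i\vdash n_i$ consist of group $i$ and one extra part $\varepsilon_i$. Put $m_i:=n/2-n_i\geq1$. Then $m:=m_1+m_2=p-\varepsilon_1-\varepsilon_2$, and this number is even because $n,n_1,n_2$ are even.\par\smallskip

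ii) \textit{The map.} We have $\ell_i\leq n/8\leq n_i/2$. For $i=1,2$, Corollary \ref{cor:maps} provides a map $M_i$ on $n_i$ points with one vertex and face sizes $\mu_i$. Its number of edges can be any of $\ell_i,\ell_i+2,\ldots,n_i/2$. The corollary also provides a map $M_0$ on a set $\Omega_0$ of $m$ points with one face and two vertices, of sizes $m_1$ and $m_2$. Its number of edges can be any odd number between $1$ and $m/2$.

The possible total numbers of edges form a progression with difference $2$. It starts at $\ell_1+\ell_2+1=\ell$ and reaches at least $\frac12(n_1+n_2+m)-1=n/2-1$. By (\ref{eq:k1}) we may choose the three maps so that the total is $k_1$.

For $i=1,2$, glue a point in the extra face of $M_i$, of size $\varepsilon_i$, to a point in the $i$-th vertex of $M_0$. By Lemma \ref{lem:glue} we get a map $(x,\rho)$ on $n$ points with $k_1$ edges and face sizes $\lambda$. Its face $\Delta$ of size $m+\varepsilon_1+\varepsilon_2=p$ contains $\Omega_0$. It has exactly two vertices, both of size $n/2$, and both meet $\Omega_0$.\par\smallskip

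iii) \textit{Factoring $\rho$.} Label the points of the two vertices by $j$ and $j'$, respectively, where $j$ runs through the integers modulo $n/2$. Do this so that $\rho$ adds $1$ to each label and so that $0,0'\in\Omega_0$. Let $y$ interchange $j$ with $(-j)'$, and let $z$ interchange $j$ with $(1-j)'$.

Then $y$ and $z$ are involutions without fixed points, $yz=\rho$, and $\langle y,z\rangle$ is transitive. The involution $x$ maps $\Omega_0\subseteq\Delta$ to itself, and $y$ sends $0\in\Delta$ to $0'\in\Delta$. So Lemma \ref{lem:gen} gives $\langle x,y,z\rangle\supseteq A_n$ in this case as well.
\end{proof}

\end{document}
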